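# Subgroups of index up to $(3-\epsilon)^h$ in the mapping class group of a nonorientable surface of genus $h$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N=N_{h,n}$ be the compact nonorientable surface of genus $h$ with $n\le1$ boundary components. Let $\mathcal M$ be its mapping class group, and $\mathcal T$ the index 2 subgroup generated by Dehn twists. Put
$$g=\lfloor (h-1)/2\rfloor,\qquad m_g^\pm=2^{g-1}(2^g\pm1).$$

**Known results.** Berrick, Gebhardt and Paris [BGP] proved that the mapping class group of an orientable surface of genus $g\ge4$ has one conjugacy class of subgroups of index $m_g^-$ and one of index $m_g^+$. Every other proper subgroup has index at least $5m_{g-1}^-$. Szepietowski [Sz] proved the same for $\mathcal T$, and for $\mathcal M$ apart from its subgroup $\mathcal T$. Kielak–Pierro [KP] and Kolay [Ko] later determined the smallest quotient in the orientable case, which does not extend this range. To my knowledge, the classification has remained confined to indices below $5m^-_{g-1}<\frac58 4^g<2^h$.

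**New results.** For large genus we raise the base of the exponential from 2 to any number less than 3. The value 3 is optimal.

For $\delta\in\mathbb F_2$, consider the functions $q:H_1(N;\mathbb Z)\to\mathbb Z/4$ that are even on two-sided classes and satisfy
$$q(x+y)=q(x)+q(y)+2\delta\,(x\cdot y).$$
A *labelling* of $N$ is a function $\iota(a)=q(a)/2+\delta\in\mathbb F_2$ on two-sided nonseparating simple closed curves, for such a pair $(q,\delta)$. Labellings form a finite vector space on which $\mathcal M$ acts.

**Theorem A.** *There is an absolute constant $C$ such that the following holds for every $\lambda\in(2,3)$ and all $h\ge h_0(\lambda)$. Let $G=\mathcal M$ or $G=\mathcal T$.*

1. *If $H\le G$ has index at most $\lambda^h$ and does not contain $\mathcal T$, then $H$ fixes a unique nonzero labelling $\iota$, and $[\operatorname{Stab}_G(\iota):H]\le C$.*
2. *Apart from $\mathcal T<\mathcal M$, the maximal subgroups of $G$ of index at most $\lambda^h$ are exactly the stabilisers of nonzero labellings. Their conjugacy classes are counted as follows.*

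| index | $m_g^-$ | $m_g^+$ | $4^g-1$ | $4^g$ |
|---|---|---|---|---|
| $h$ odd, $n=0$ | 1 | 1 | 1 | 0 |
| $h$ odd, $n=1$ | 1 | 1 | 1 | 2 |
| $h$ even | 1 | 1 | 1 | 6 |

*In particular, $G$ has no subgroup with index in the interval $(C4^g,\lambda^h]$.*

The theorem fails for $\lambda=3$. The group $H_1(N_{h,0};\mathbb F_3)$ has order $3^{h-1}$, and the $3^{2g}-1$ nonzero classes carried by an orientable subsurface of genus $g$ lie in one orbit. So $G$ has a subgroup of index between $3^{h-2}-1$ and $3^{h-1}$.

The main step is the corresponding improvement of [BGP]. Let $S_g$ be the oriented surface of genus $g$ with one boundary component. A *labelling* of $S_g$ is a function $\iota(a)=f([a])+\delta$ on nonseparating curves. Here $f:H_1(S_g;\mathbb F_2)\to\mathbb F_2$ is linear if $\delta=0$, and is a quadratic refinement of the intersection form if $\delta=1$.

**Theorem B.** *There is an absolute constant $K$ such that, for $\lambda\in(2,3)$ and $g\ge g_0(\lambda)$, every subgroup of $\operatorname{Mod}(S_g)$ of index at most $\lambda^{2g}$ is a subgroup of index at most $2K$ in the stabiliser of a labelling.*

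The proof uses compactness, so it gives no explicit $g_0$ or $h_0$ and says nothing new in small genus. The classification of finite simple groups enters through (Q7) below.

## 2. Conventions and quoted results

In Sections 2–5, surfaces and subsurfaces are oriented with one boundary component unless stated otherwise. A *torus* is a subsurface of genus 1. Curves are simple, closed and nonseparating, and $t_a$ is the twist about $a$. We use change of coordinates, the chain relation and the Birman sequence as in [FM]. Write $L(S)$ for the kernel of $\operatorname{Mod}(S)\to\operatorname{Sp}(H_1(S;\mathbb F_2))$.

A *handle system* presents $S$ as a disc with a row of tori glued in. For a set $I$ of handles, $S_I$ is a neighbourhood of these tori and of straight arcs joining them to a base point on $\partial S$. If $J$ is an interval disjoint from $I$, then $S_J$ can be isotoped off $S_I$. Any pairwise disjoint subsurfaces have the form $S_J$, for disjoint intervals $J$, in some handle system.

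A direct computation shows that $t_a$ acts on labellings by
$$f\mapsto f+\iota(a)\langle a,\cdot\rangle. \tag{1}$$
Call $a$ *admissible* if $\iota(a)=0$, that is, if $t_a$ fixes $\iota$. If $a,b$ meet once, then $\iota(t_ab)=\iota(a)+\iota(b)$. So every torus contains an admissible curve.

We use the following results. In (Q1) and (Q2) the genus $g$ is at least 3.

**(Q1)** $\operatorname{Mod}(S)$ is perfect and is generated by the $\operatorname{Mod}(S_I)$ with $|I|=2$ [FM]. For any number of boundary components, it has no proper subgroup of index less than $m_g^-$ [BGP].

**(Q2)** $L(S)$ is generated by the squares $t_a^2$ ([Hu]; see also [Sa]). It is also generated by the $L(S_I)$ with $|I|=3$. Indeed, the analogous statement holds for the Torelli group [CP, Proposition 4.5], and the level 2 subgroup of $\operatorname{Sp}(2g,\mathbb Z)$ has generators involving at most two handles each [Ig].

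**(Q3)** The abelianisation of $L(S_3)$ is finite [Sa]. **We let $K$ be its order.**

**(Q4)** For $s\ge5$, the braid group $B_s$ has perfect commutator subgroup, and its noncyclic quotients have order at least $s!$ [Ko].

**(Q5)** (Chermak–Delgado) A finite group with an abelian subgroup of index $d$ has a normal abelian subgroup of index at most $d^2$ [Is, Theorem 1.41].

**(Q6)** Let $(R_I)$ be discrete random variables indexed by the finite subsets of $\mathbb N$, with joint law invariant under strictly increasing maps $\mathbb N\to\mathbb N$. Then they can be represented as $R_I=f_{|I|}((\xi_{I'})_{I'\subseteq I})$, where the $f_j$ are measurable and the $\xi_{I'}$ are independent and uniform on $[0,1]$ [Ka, Theorem 7.15].

**(Q7)** For large $g$, a proper subgroup of $\operatorname{Sp}(2g,2)$ of index at most $9^g$ has index at most 2 in $O^\pm(2g,2)$ or in the stabiliser $2^{2g-1}{:}\operatorname{Sp}(2g-2,2)$ of a nonzero vector.

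To see (Q7), use [Li, Theorem 4.1]: a maximal subgroup is geometric, is alternating or symmetric of degree at most $2g+2$, or has order below $2^{6g}$. The orders of the geometric subgroups [KL] leave only the three stated possibilities. Inside one of these, our subgroup has index less than $2^{2g-4}$. This is below the minimal permutation degrees of $\Omega^\pm(2g,2)$ and $\operatorname{Sp}(2g-2,2)$ [KL, Table 5.2.A], and below the order of the irreducible factor $2^{2g-2}$. Hence that index is at most 2.

## 3. Three lemmas

Let $\operatorname{Mod}(S)$ act on a finite set containing $x$. A subsurface $\Sigma$ is *$x$-bad* if $|L(\Sigma)x|>K$. This depends only on the orbit $\operatorname{Mod}(\Sigma)x$, and it passes to larger subsurfaces.

**Lemma 3.1.** *If $S$ is $x$-bad, then in every handle system some $S_I$ with $|I|\le3K$ is $x$-bad. Consequently, among pairwise disjoint sets $J$ of handles, all but at most $3K$ have $S_{J^c}$ $x$-bad.*

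*Proof.* We may assume that the genus exceeds $3K$. Start with $I=\emptyset$. While $|L(S_I)x|\le K$, this orbit is not $L(S)$-invariant. By (Q2) we can enlarge it by adding at most three handles to $I$. At most $K$ steps are needed. ∎

Call a genus 3 subsurface *$x$-live* if it contains two disjoint tori, each containing curves $a,b$ that meet once and satisfy $t_ax\ne t_bx$.

**Lemma 3.2.** *There are absolute constants $\eta>0$ and $g_1$ with the following property. Let $g\ge g_1$, and let $Z$ be a finite transitive $\operatorname{Mod}(S_g)$-set with $|Z|>1$. Then each twist $t_a$ moves at least $|Z|/14$ points, and each genus 3 subsurface is $x$-live for at least $\eta|Z|$ points $x$.*

*Proof.* Let $\|\cdot\|$ denote the proportion of points moved by an element or a subgroup, and put $p=\|t_a\|$. We use the random subproducts of Babai, Luks and Seress. If some $v_i$ moves $x$, then $v_1^{e_1}\cdots v_r^{e_r}$ moves $x$ for at least half of the choices $e_i\in\{0,1\}$: vary the exponent of the last $v_i$ that moves $x$. Thus
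$$\|\langle v_1,\dots,v_r\rangle\|\le2\max\|v_1^{e_1}\cdots v_r^{e_r}\|.$$

Take a chain $\gamma_1,\dots,\gamma_{2g}$. Its first $2g-2$ curves span $S_{g-1}$, and its first $2g-1$ curves span a surface with two boundary components. The latter has mapping class group $\Pi\rtimes\operatorname{Mod}(S_{g-1})$, where $\Pi$ is the disc-pushing group of a boundary curve $d$.

The subgroup $\langle\Pi,t_{\gamma_{2g}}\rangle$ is normalised by $\operatorname{Mod}(S_{g-1})$, and together they generate $\operatorname{Mod}(S_g)$. So it is normal. It contains a twist, hence is the whole group.

The standard generators of $\pi_1(S_{g-1})$ form two families, in each of which all nonempty ordered subproducts are simple nonseparating loops. A push along such a loop has the form $t_ct_{c'}^{-1}t_d^k$, and so has norm at most $3p$. Since $\Pi$ is generated by $t_d$ and lifts of the two families, $1\le p+p+2\cdot 6p=14p$.

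If $a,b$ meet once, then $t_a^{-1}t_b$ normally generates the perfect group $\operatorname{Mod}(S_3)$. Hence $p'=\|t_a^{-1}t_b\|$ is bounded below by an absolute positive constant. Choose such a pair in each handle. By symmetry and Cauchy–Schwarz, two given pairs both satisfy $t_ax\ne t_bx$ with probability at least $(gp'^2-p')/(g-1)$. This proves the second claim. ∎

Call a curve *$\Sigma$-crossing* if it meets $\Sigma$ in a single arc, and this arc does not separate $\Sigma$.

**Lemma 3.3.** *Attach a band to a surface $\Sigma$ of genus at least 3 so as to obtain two boundary components, and let $a$ be one of them. Then $t_a^2$ lies in the group generated by $L(\Sigma)$ and the squares of the twists about eleven $\Sigma$-crossing curves.*

*Proof.* Choose disjoint curves $b_0=a,b_1,b_2$, each running once over the band, such that $b_i,b_j$ cobound a surface of genus $j-i$ for $i<j$. That surface is a neighbourhood of a chain of length $2(j-i)+1$ whose last curve is $\Sigma$-crossing and whose other curves lie in $\Sigma$.

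By the chain relation, $t_{b_i}t_{b_j}$ is the full twist in the braid group of this chain, so it is a product of the standard pure braid generators. Of these, $2(j-i)+1$ are $\operatorname{Mod}(\Sigma)$-conjugates of the squared twist about the last curve, and the rest lie in $L(\Sigma)$. Finally,
$$t_a^2=(t_{b_0}t_{b_1})(t_{b_0}t_{b_2})(t_{b_1}t_{b_2})^{-1}.\qquad∎$$

## 4. The local structure of an extremal action

Fix $\lambda\in(2,3)$. Let $s(g)$ be the least size of a finite transitive $\operatorname{Mod}(S_g)$-set for which $S_g$ is bad. Such sets exist by residual finiteness. We will prove
$$\inf_g s(g)\lambda^{-2g}>0. \tag{2}$$

Suppose not. Then infinitely many $g$ satisfy
$$s(g)\le\lambda^{2g},\qquad s(g-k)\ge\lambda^{-2k}s(g)\quad(0\le k<g). \tag{3}$$
For these $g$, let $X=X_g$ realise $s(g)$, and give it the uniform probability measure.

**Proposition 4.1.** *For infinitely many $g$ satisfying (3), the following holds for all $x\in X$. If a curve $c$, an $x$-live subsurface $E$, and an $x$-bad subsurface $W$ of genus at most $3K$ are pairwise disjoint, then $t_c^2x\in L(E)x$.*

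### Step 1. A limiting array

Fix a chain $\gamma_1,\dots,\gamma_{2g}$. Braids act through $\sigma_i=t_{\gamma_i}$. For an interval $J$, let $M_J$ be the group of mapping classes supported in a neighbourhood of the $\gamma_i$ with $i,i+1\in J$. Put $G^j=M_{[j+1,2g+1]}$. Then $G^j$ commutes with $M_{[1,j]}$, and $G^{2k}\cong\operatorname{Mod}(S_{g-k})$.

For even $j$, let $Y_j$ be the set of $G^j$-orbits in $X$ on which the support of $G^j$ is bad. For odd $j$, let $Y_j$ be the set of $G^j$-orbits containing a member of $Y_{j+1}$. Inclusion gives maps $Y_{j+1}\to Y_j$, and $M_{[1,j]}$ acts on $Y_j$. By (3), each member of $Y_j$ has measure at least $\lambda^{-j-1}$. So
$$|Y_j|\le\lambda^{j+1}. \tag{4}$$
Apply Lemma 3.1 to $\lfloor g/k\rfloor$ disjoint sets of $k$ handles. Since their complements are all equivalent, the members of $Y_{2k}$ have total measure at least $1-3K/\lfloor g/k\rfloor$.

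The groups $M_{[1,j]}$ are finitely generated and independent of large $g$. Pass to a diagonal subsequence along which, for each $j$, the sets $Y_j$, their maps and their actions are eventually constant, and the measures converge. We obtain a probability measure $\mu$ on $\Omega=\varprojlim Y_j$, invariant under $M_\infty=\bigcup_j M_{[1,j]}$. Every member of every $Y_j$ has positive measure.

For $I=\{i_1<\dots<i_j\}$ put
$$b_I=\beta_j\cdots\beta_1,\qquad \beta_t=\sigma_t\sigma_{t+1}\cdots\sigma_{i_t-1},\qquad R_I(x)=G^jb_Ix.$$
The braid $b_I$ moves the strands of $I$ to the front, over the others and without crossing each other. This determines it up to a braid on the other strands, which lies in $G^j$. Also, $b_I$ merely shifts the subchain belonging to an interval contained in $I$ or disjoint from $I$. These observations give the following properties, which pass to $\Omega$.

**(a)** For $I\subseteq I'$, $R_I$ is a function of $R_{I'}$. This function, called *restriction*, depends only on $|I'|$ and the position of $I$ in $I'$.

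**(b)** Let $f\in M_J$. If $I\cap J=\emptyset$, then $R_I(fx)=R_I(x)$. If $J\subseteq I$, then $R_I(fx)=f'R_I(x)$, where $f'=b_Ifb_I^{-1}$ is the shifted copy of $f$.

**(c)** If $i\in I$ and $i+1\notin I$, then $R_I(\sigma_ix)=R_{(I\setminus\{i\})\cup\{i+1\}}(x)$.

The law of $R_I$ depends only on $|I|$. By (a), the array $(R_I)$ on $\Omega$ therefore satisfies the hypothesis of (Q6).

### Step 2. The array is coded by at most two letters

Apply (Q6), and write $\theta=\xi_\emptyset$ and $\xi_i=\xi_{\{i\}}$. For fixed $j\ge2$, a greedy choice gives at least $c_jm^2$ subsets $I\subset[1,m]$ of size $j$ that pairwise share at most one point, with $c_j>0$. Given $\theta$ and all the $\xi_i$, the corresponding $R_I$ are independent, and they have equal conditional entropies. Their joint entropy is at most $\log|Y_m|=O(m)$. So these conditional entropies vanish, and almost surely
$$R_I=f_j^\theta(\xi_{i_1},\dots,\xi_{i_j}).$$

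Let $\mu_\theta$ be the conditional law on $\Omega$ given $\theta$. By the law of large numbers, it is recovered from the limiting frequencies of the $R_J$ along disjoint consecutive intervals $J$ of each length. By (b), these frequencies are $M_\infty$-invariant. So $\mu_\theta$ is $M_\infty$-invariant for almost every $\theta$.

Fix a typical $\theta$ and drop it from the notation. Write $\xi\sim\xi'$ if, for every $j$ and every slot of $f_j$, inserting $\xi$ or $\xi'$ gives the same function of the other variables almost everywhere. Take independent uniform sequences $(u_i)$ and $(v_i)$, and set
$$\chi_k(\xi)=f_{2k+1}(u_1,\dots,u_k,\xi,v_1,\dots,v_k).$$
For almost all such sequences, the following three statements hold.

- By (a), $\chi_{k+1}$ determines $\chi_k$.
- If $\chi_k$ takes $r$ values with positive probability, then $r\le2$. Indeed, inserting $m$ independent variables in the middle gives $|Y_{2k+m}|\ge r^m$ by (a). Now use (4) and $\lambda<3$.
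- Almost every pair with $\xi\not\sim\xi'$ is separated by some $\chi_k$. Indeed, disjoint segments of the two sequences give infinitely many independent trials, each with the same positive chance of distinguishing $\xi$ from $\xi'$.

Thus, up to null sets, $[0,1]$ splits into at most two parts, and $\sim$ holds almost everywhere on each part. Each $f_j$ then depends only on the parts containing its arguments.

We obtain an alphabet $A\subseteq\{0,1\}$, with letters of positive probability, and maps $F=F_\theta:A^j\to Y_j$. Under $F$, restriction corresponds to deleting letters. The measure $\mu_\theta$ is the image of a product measure on words, so its support $F(A^j)$ is $M_{[1,j]}$-invariant. If $F(u0v)=F(u1v)$ for all words $u,v$, we merge the two letters.

### Step 3. Braids permute the letters

We claim that
$$\sigma_iF(w)=F(w\text{ with letters }i,i+1\text{ exchanged}). \tag{5}$$
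This is clear if $|A|=1$. Otherwise choose words $u,v$ such that $F(u0v)\ne F(u1v)$ and both letters occur in $u$. Let a bar denote the swap $0\leftrightarrow1$. If $F(\bar w)\ne F(w)$ for some word $w$, insert that word into $u$, so that $F(\bar u)\ne F(u)$. By (a), the map $w\mapsto F(uwv)$ is injective on $A^m$.

We first show that its image is invariant under $M_J$, where $J$ is the interval occupied by $w$. Consider the longer word $uuwvv$, and let $f$ belong to the corresponding shifted copy of $M_J$. By invariance of the support,
$$fF(u\,uwv\,v)=F(u'w''v')$$
for some words with $|u'|=|u|$ and $|v'|=|v|$.

Restrict to the two outer blocks and one position of the inner $u$ or $v$. By (b), and because both letters occur there, $w''=\phi(uw'v)$ for some word $w'$ and some permutation $\phi$ of $A$. Restricting to the inner $u$ gives $F(\phi u)=F(u)$, so $F\circ\phi=F$ by our choice of $u$. Restricting to the inner $uwv$ now gives $F(uw'v)$, which proves the invariance.

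So $M_J$ acts on $A^m$. By (b) and (c), each braid generator changes only its own two coordinates, by a fixed rule $(a,b)\mapsto(b,a+\kappa(b))$. The braid relation gives $\kappa(b+\kappa(c))=\kappa(b)$, so $\kappa$ is constant.

Suppose $\kappa=1$. Then $B_4$ acts transitively on $A^4$, and its image contains all even-weight translations and all even coordinate permutations. The latter fix only $0000$ and $1111$. So the centraliser of $B_4$ in $\operatorname{Sym}(A^4)$ has order at most 2.

Take $m=5$, and let $\tau\in M_J$ be the twist about a boundary curve of a neighbourhood of the first three curves of the subchain. It commutes with $B_4$ and preserves the fifth coordinate. So $\tau^2$ acts trivially on $A^5$. But $\tau$ is conjugate in $M_J$ to a braid generator, whose square acts nontrivially. This contradiction shows that $\kappa=0$, and restriction to $w$ gives (5).

### Step 4. Colour-preserving braids act through abelian groups

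For a word $w$ of length $m$, let $B_w\le B_m$ consist of the braids whose permutation preserves $w$. We claim:

> For each $y_0\in Y_{10}$ there is a word $w_0\in\{0,1\}^{10}$ such that, for all large $g$ in our subsequence, $B_{w_0}$ preserves the subset $y_0\subset X$ and acts on it through an abelian group.

First we bound certain indices. Let $d(x)$ be the least index of a subgroup of $B_m$ whose commutator subgroup fixes $x$. The chain carries $r=\lfloor2g/m\rfloor$ commuting conjugates $B^{(1)},\dots,B^{(r)}$ of $B_m$. Define subgroups
$$D_i^-=\{f\in B^{(i)}:fx\in B^{(1)}\cdots B^{(i-1)}x\},\qquad D_i^+=\{f\in B^{(i)}:fx\in B^{(i+1)}\cdots B^{(r)}x\}.$$
For either sign, $\prod_i[B^{(i)}:D_i^\pm]=|B^{(1)}\cdots B^{(r)}x|\le\lambda^{2g}$.

Suppose $f,f'\in B^{(i)}$ satisfy $fx=ux$ and $f'x=u'x$, with $u$ in the earlier factors and $u'$ in the later ones. Then $ff'x=u'ux=uu'x=f'fx$. So the commutator subgroup of $D_i^-\cap D_i^+$ fixes $x$. Averaging over $X$ gives
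$$\mathbb E\log d\le4m\log\lambda. \tag{6}$$

Since $\mu(y_0)>0$, there are $p>0$, a word $w_0$, and a set of $\theta$ of outer measure at least $p$ on which $F_\theta(w_0)=y_0$ and every letter has probability at least $p$. For these $\theta$, consider the words $w\in A^m$ that begin with $w_0$ and contain each letter of $A$ at least $pm/2$ times. For large $m$, the resulting elements $F_\theta(w)\in Y_m$ have total measure at least $p^{11}/2$.

By (6), for large $g$ one of these orbits $y=F_\theta(w)\subseteq y_0$ contains a point with $d(x)\le C_1^m$, where $C_1=\lambda^{12/p^{11}}$. Fix $m$ so large that $C_1^{2m}<\lfloor pm/2\rfloor!$ and $pm\ge10$.

By (5), $B_w$ preserves $y$. It commutes with $G^m$, which is transitive on $y$, so an element of $B_w$ fixing one point of $y$ fixes all of them. The image of $B_w$ in $\operatorname{Sym}(y)$ therefore has an abelian subgroup of index at most $C_1^m$. By (Q5), it has a normal abelian subgroup of index at most $C_1^{2m}$.

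If the letters occur $s$ and $t$ times, then $B_w$ is conjugate to the group generated by $B_s\times B_t$ and $\sigma_s^2$. (If $|A|=1$, it is just $B_m$.) By (Q4), the images of $B_s$ and $B_t$ are cyclic modulo the normal abelian subgroup. So they are solvable, and hence cyclic by (Q4) again. Thus all the generators of $B_s$ have one image, as do those of $B_t$. Both images commute with that of $\sigma_s^2$, so $B_w$ has abelian image.

Hence $[B_{w_0},B_{w_0}]$ fixes a point of $y_0$, and therefore all of $y_0$. This proves the claim.

### Step 5. Proof of Proposition 4.1

Since $Y_{10}$ is finite, for large $g$ the claim holds for all $y_0$ at once. By change of coordinates we may assume that:

- $c=\gamma_1$, and $E$ is a neighbourhood of $\gamma_3\cup\dots\cup\gamma_8$;
- $\sigma_3x\ne\sigma_4x$ and $\sigma_6x\ne\sigma_7x$;
- $W$ lies in the support of $G^{10}$.

Then $x$ lies in some $y_0\in Y_{10}$. Conjugate elements of $B_{w_0}$ act identically on $y_0$. So $w_0$ is not constant on positions $3,4,5$, nor on positions $6,7,8$. Each letter therefore occurs at least twice in positions $3,\dots,8$.

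Choose two of these positions carrying the same letters as positions $1,2$. The pure braid generator linking them lies in $L(E)$ and is conjugate to $\sigma_1^2$ in $B_{w_0}$. Hence $t_c^2x\in L(E)x$. ∎

## 5. Proof of Theorem B

We continue with the sets $X$ of Proposition 4.1.

**Lemma 5.1.** *There is an absolute constant $g_2$ with the following property. Let $W$ be $x$-bad, let $\Sigma\subseteq W$ have genus at least $g_2$, and suppose that $\operatorname{Mod}(\Sigma)$ does not fix $x$. Then some subsurface $E\subset\Sigma$ satisfies $|L(E)x|\le K$, and $t_c^2x\in L(E)x$ for every curve $c$ disjoint from $W$.*

*Proof.* We may replace $x$ by any point of $\operatorname{Mod}(\Sigma)x$. Take a handle system of $W$ in which $\Sigma$ is an interval, and split that interval into consecutive triples, discarding any remainder. By Lemma 3.2 and averaging, we may assume that at least $3K+3$ triples are $x$-live. By Lemma 3.1, three live triples $E,E',E''$ are disjoint from an $x$-bad subsurface of $W$ of genus at most $3K$.

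Proposition 4.1 gives the assertion about $c$. Applied to curves in $E$, it also gives $L(E)x\subseteq L(E')x\cap L(E'')x$. As in Step 4, the commutator subgroup of $L(E)$ then fixes $x$. So $|L(E)x|\le K$ by (Q3). ∎

**Proof of (2).** Fix a handle system and a point $x\in X$. Choose an $x$-bad subsurface $\Sigma=S_I$ with $|I|=3K$. Let $\Sigma'$ be a disjoint subsurface containing all the other handles. We show that, for large $g$, the group $\operatorname{Mod}(\Sigma')$ fixes $x$.

Suppose it does not, and put $Z=\operatorname{Mod}(\Sigma')x$. If $\Sigma'$ is $x$-bad, apply Lemma 5.1 with both of its subsurfaces equal to $\Sigma'$. It gives $L(\Sigma)x\subseteq L(E)x$, which contradicts the badness of $\Sigma$. So the $L(\Sigma')$-orbits in $Z$ have size at most $K$.

We next show that, for every $\Sigma'$-crossing curve $c$,
$$t_c^2y\in L(\Sigma')y\quad\text{for a proportion }1-o(1)\text{ of the points }y\in Z, \tag{7}$$
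uniformly as $g\to\infty$.

Put $r=\lfloor\sqrt g\rfloor$, and take $r$ parallel copies of the arc $c\setminus\Sigma'$. Their endpoints on $\partial\Sigma'$ are nested. Close them up by nested arcs in $\Sigma'$, the $i$th of which encloses one foot of each of the first $i$ handles of $\Sigma'$. This gives disjoint, homologically independent curves $c_1,\dots,c_r$ in the $\operatorname{Mod}(\Sigma')$-orbit of $c$. They miss the subsurface $\Sigma''\subset\Sigma'$ formed by the remaining handles.

Choose a handle system of $S_g$ in which $c_i$ lies in the $i$th handle and $\Sigma''$ is an interval disjoint from these handles. For each $y$, the complement of the $i$th handle is $y$-bad for all but $3K$ values of $i$. If $\operatorname{Mod}(\Sigma'')$ does not fix $y$, then Lemma 5.1 gives $t_{c_i}^2y\in L(\Sigma')y$ for these $i$.

By (Q1), among $\lfloor(g-3K)/r\rfloor$ disjoint sets of $r$ handles of $\Sigma'$, at most two have a complement whose group fixes a given $y\in Z$. So the proportion of $Z$ fixed by $\operatorname{Mod}(\Sigma'')$ is $o(1)$. The events $t_{c_i}^2y\in L(\Sigma')y$ all have the same probability as the event in (7). That probability is therefore at least $(1-o(1))(1-3K/r)$, which proves (7).

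Now let $a\subset\Sigma$ be a curve. It is a boundary component of a surface obtained by attaching a band to $\Sigma'$. Since the $L(\Sigma')$-orbits in $Z$ have bounded size, (7) shows that one of them is preserved by all eleven squared twists of Lemma 3.3. It is therefore preserved by $t_a^2$. As $t_a$ commutes with $\operatorname{Mod}(\Sigma')$, the element $t_a^2$ preserves every such orbit. Thus $L(\Sigma)x\subseteq L(\Sigma')x$, again contradicting the badness of $\Sigma$.

So each $x\in X$ is fixed by the twists in all but $3K$ handles of our fixed system. A twist therefore moves a proportion at most $3K/g$ of $X$. This contradicts Lemma 3.2 and proves (2). ∎

**Proof of Theorem B.** Apply (2) with a slightly larger base. For large $g$, the $L(S_g)$-orbits in any transitive set $X$ of size at most $\lambda^{2g}$ have size at most $K$. If $X/L(S_g)$ is a point, then so is $X$ by (Q1), and we take the zero labelling. Otherwise apply (Q7) to $X/L(S_g)$. ∎

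We record a consequence for use in Section 7. Let $x$ lie in a $\operatorname{Mod}(S_g)$-set of size at most $\lambda^{2g}$, with $g$ large. Let $\iota$ be a labelling given by Theorem B for $\operatorname{Stab}(x)$. Write $\equiv$ for congruence modulo the normal core of $\operatorname{Stab}(x)$ in $\operatorname{Stab}(\iota)$. This core has index at most $(2K)!$.

**Lemma 5.2.**

1. *If $a,b$ are admissible and lie in disjoint tori, then $t_a\equiv t_b$.*
2. *If $a,b$ are inadmissible, meet at most once, and are independent in mod 2 homology, then $t_a^2\equiv t_b^2$.*
3. *If $a$ is disjoint from a torus $D$, then $\iota(a)=0$ if and only if $t_ax\in\operatorname{Mod}(D)x$.*

*Proof.* If $\iota=0$, then $x$ is fixed and all three claims are trivial. Assume $\iota\neq0$.

(1) Suppose $\iota=\langle v,\cdot\rangle$. An admissible curve $a$ is disjoint from some curve $c$ representing $v$. The mapping class group of the surface cut along $c$ fixes $\iota$, and by (Q1) it maps into the core. So $t_a\equiv1$.

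In the quadratic case, Witt's theorem and change of coordinates show that $\operatorname{Stab}(\iota)$ is transitive on the ordered pairs in question. Among $g>(2K)!$ admissible curves in distinct handles, two have congruent twists. Hence every such pair does.

(2) If $a,b$ meet once, then $d=t_a(b)$ is admissible and $t_d(a)=b$. By (1), $t_d$ is congruent to a twist commuting with $t_a$, which gives the claim. If $a,b$ are disjoint, choose $c$ meeting each once. One of $c$ and $t_a(c)$ is inadmissible, and we apply the first case twice.

(3) If $\iota(a)=0$, apply (1) to $a$ and an admissible curve in $D$. If $\iota(a)=1$, then by formula (1) the twist $t_a$ changes $f$ on $H_1(D)^\perp$, which no element of $\operatorname{Mod}(D)$ does. ∎

## 6. The nonorientable surface

Let $N=N_{h,1}$, drawn as a disc with $h$ crosscaps, with $h$ large. The crosscaps give a basis $e_1,\dots,e_h$ of $H_1(N;\mathbb Z)$, and $[\partial N]=2\sum e_i$.

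As in [Sz], let $\alpha_i$ pass through crosscaps $i,i+1$ for $1\le i<h$, and let $\alpha_0$ pass through the first four. Put $a_i=t_{\alpha_i}$ for $i\ge1$, and $b=t_{\alpha_0}$. Let $u_i$ be the transposition of crosscaps $i,i+1$, and put $U=u_{h-1}$. We identify $S_g$ with a neighbourhood of $\alpha_1\cup\dots\cup\alpha_{2g}$.

By Paris and Szepietowski [PS, §3], these elements generate $\mathcal M$ and satisfy the following relations.

**(R1)** The $a_i$ satisfy the braid group relations, as do the $u_i$. Also $a_iu_j=u_ja_i$ for $|i-j|>1$, and $b$ commutes with $u_5$ and with $a_i$ for $i\ne4$.

**(R2)** $a_iu_ia_i=u_i$, $\quad a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i$, $\quad(a_ia_{i+1})u_i(a_ia_{i+1})^{-1}=u_{i+1}^{-1}$.

**(R3)** Both $(u_3b)^2$ and $ba_4u_4b^{-1}$ are words in the $a_i$ and $u_i$.

Put $\alpha'=U(\alpha_{h-2})$ and $\mathcal C=\{\alpha_0,\dots,\alpha_{h-1},\alpha'\}$. Any two curves of $\mathcal C$ meet at most once [Sz, §2.2], and they are independent in mod 2 homology.

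**Lemma 6.1** (compare Omori [Om]). *The twists about the curves of $\mathcal C$ generate $\mathcal T$.*

*Proof.* Let $\mathcal T'$ be the group they generate. By [Sz, Corollary 2.2], it suffices to show that $U^2\in\mathcal T'$. For this proof, renumber the last four indices as $1,\dots,4$, so that $U=u_4$.

By (R2), $u_4u_3=u_4(a_3a_4)^{-1}u_4^{-1}(a_3a_4)\in\mathcal T'$. Conjugation by $a_1a_2a_3a_4$ sends $u_i$ to $u_{i+1}^{-1}$, so $u_2u_3$ and $u_2u_1$ lie in $\mathcal T'$. Hence so do $u_4u_2^{-1}$ and $u_3^{-1}u_1$. Conjugating the latter by $a_3a_4$ gives $u_4u_1$, and then conjugating by $(u_2u_1)^{-1}$ gives $u_4u_2$. Thus $u_4^2=(u_4u_2^{-1})(u_4u_2)\in\mathcal T'$. ∎

**Lemma 6.2.** *Every function $\mathcal C\to\mathbb F_2$ extends to a unique labelling of $N_{h,1}$. For $n\le 1$, the groups $\mathcal T$ and $\mathcal M$ have the same orbits on nonzero labellings of $N_{h,n}$, with sizes and numbers as in the table of Theorem A.*

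*Proof.* On $N_{h,1}$, a function $q$ is specified by $\delta$ and arbitrary values $q(e_i)$ of a common parity $\varepsilon$. Adding 2 to all the $q(e_i)$ does not change $\iota$. Using $[\alpha']=e_{h-2}+e_h$, we find
$$\iota(\alpha_i)=\tfrac12\big(q(e_i)+q(e_{i+1})\big)+\delta\quad(i\ge1),$$
$$\iota(\alpha_0)=\iota(\alpha_1)+\iota(\alpha_3)+\delta,\qquad \iota(\alpha')=\iota(\alpha_{h-2})+\iota(\alpha_{h-1})+\varepsilon+\delta.$$
This proves the first claim.

The type $(\varepsilon,\delta)$ is $\mathcal M$-invariant. Restrict $q/2$ to the orientable neighbourhood of $\alpha_1\cup\dots\cup\alpha_{h-1}$. Labellings of a given type then correspond to the linear ($\delta=0$) or quadratic ($\delta=1$) functions $f$ on its mod 2 homology $V_0$. For odd $h$, the space $V_0$ is symplectic. For even $h$, its radical is spanned by $w=\sum e_i$, and $f(w)$ is a further $\mathcal M$-invariant.

Fixing these invariants leaves a set of $4^g$ functions. If $h$ is even and $f(w)=1$, the group $\langle a_i,b\rangle$ is transitive on this set, because it induces all the maps $x\mapsto x+\langle v,x\rangle w$. Otherwise it acts through $\operatorname{Sp}(2g,2)$ with two orbits. Their sizes are $1$ and $4^g-1$ if $\delta=0$, and $m_g^-$ and $m_g^+$ if $\delta=1$.

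If $\varepsilon=\delta$, then $q$ factors through mod 2 homology, on which $U$ acts as $a_{h-1}$. So these are already the $\mathcal M$-orbits. If $\varepsilon\ne\delta$, then $t_{\alpha'}$ adds $\langle\alpha',\cdot\rangle$ to $f$ whenever $f([\alpha'])=\delta$. This moves the zero function when $\delta=0$ and changes the Arf invariant when $\delta=1$. So the two orbits merge.

Finally, $q(\partial N)=2h(\varepsilon+\delta)$. So $q$ descends to $N_{h,0}$ exactly when $h$ is even or $\varepsilon=\delta$. Counting gives the table. ∎

Let $\Lambda$ be the normal closure of $a_1^2$ in $\mathcal T$. It is normal in $\mathcal M$, because $U$ commutes with $a_1$.

**Lemma 6.3.** *The group $\overline{\mathcal M}=\mathcal M/\Lambda$ has a finite normal 2-subgroup $R$ with quotient $\operatorname{Sp}(2g,2)$, and the induced map from $\operatorname{Mod}(S_g)$ is the usual one. The elements $a_1,\dots,a_{2g}$ generate $\operatorname{Sym}(2g+1)$ in $\overline{\mathcal M}$. The group $R$ has a $\operatorname{Sym}(2g+1)$-invariant subnormal series of length at most 4, whose factors are sections of the $\mathbb F_2$-permutation modules on the points or the 2-subsets of $\{1,\dots,h\}$.*

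*Proof.* Work in $\overline{\mathcal M}$. The $a_i$ are involutions and generate $\operatorname{Sym}(h)$, which acts faithfully on mod 2 homology. The element $y_{12}=u_1a_1$ commutes with the stabiliser of $\{1,2\}$, so conjugation defines elements $y_{ij}=y_{ji}$. By (R2), $u_ia_i=y_{i,i+1}^{\pm1}$, with alternating signs. Elements $y_{ij}$ with disjoint index sets commute. Put
$$z_{ij}=y_{ij}^2,\qquad R_1=\langle y_{ij}\rangle,\qquad R_2=\langle z_{ij}\rangle.$$

*Structure of $R_1$.* Write $p=y_{12}$, $q=y_{13}$, $r=y_{23}$, so that $u_1u_2=pq^{-1}a_1a_2$. The middle relation of (R2) gives $(pq^{-1})^2=1$, and the braid relation for $u_1,u_2$ gives $(pq^{-1}r)^2=1$. Both remain true after permuting indices.

The first yields $q^{-1}rq=r^{-1}q^2$. The second then yields $q^{-1}rq=p^{-1}r^{-1}p=p^{-2}r$. Multiplying the two expressions gives $q^{-1}r^2q=p^{-2}q^2$. By symmetry,
$$y_{ik}^{-1}z_{jk}y_{ik}=z_{ij}^{-1}z_{ik},\qquad y_{ik}z_{jk}y_{ik}^{-1}=z_{ik}z_{ij}^{-1}. \tag{8}$$
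So $R_2$ is normal in $R_1$, and $R_1/R_2$ is an elementary abelian 2-group.

By (8), the element $s=y_{12}y_{13}^{-1}=y_{13}y_{12}^{-1}$ conjugates $z_{14}$ to $z_{24}^{-1}z_{13}z_{23}^{-1}$. Symmetry in $2,3$ gives $z_{24}^{-1}z_{13}=z_{34}^{-1}z_{12}$. Exchanging $1,3$ in this identity gives $z_{24}^{-1}z_{13}=z_{14}^{-1}z_{23}$. Hence $s$ inverts $z_{14}$.

Likewise $y_{13}y_{15}^{-1}$ inverts $z_{14}$, and so does the product $y_{12}y_{15}^{-1}$ of these two elements. Thus $z_{14}^2=1$. By (8), the products $z_{ij}z_{ik}$ also have square 1. So $R_2$ is elementary abelian. Both $R_2$ and $R_1/R_2$ are quotients of the permutation module on 2-subsets.

*Normality of $R_1$.* The group $R_1$ is the kernel of the action of $\langle a_i,u_i\rangle=R_1\rtimes\operatorname{Sym}(h)$ on mod 2 homology. By (R1), (R3) and $b^2=1$, conjugation by $b$ sends $y_{34},y_{45},y_{56}$ into $\langle a_i,u_i\rangle$, and hence into $R_1$. Since $b$ commutes with $\operatorname{Sym}(4)\times\operatorname{Sym}(h-4)$, the same holds for every $y_{ij}$. So $R_1$ is normal in $\overline{\mathcal M}$, and the quotient is generated by $b$ and the $a_i$.

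*Definition of $R$.* For odd $h$, put $R=R_1$. For even $h$, the curves $\alpha_i$ span an orientable surface with two boundary components, whose mapping class group is $\Pi\rtimes\operatorname{Mod}(S_g)$, with $\Pi$ the disc-pushing group. Put $R=R_1\overline\Pi$.

The central boundary twist in $\overline\Pi$ has square 1, by Lemma 3.3. Modulo this twist, the push along any simple nonseparating loop has square 1. The group $\pi_1(S_g)$ has generators $x_i$ such that all $x_i$ and $x_ix_j^{-1}$ ($i\ne j$) are such loops. So $\overline\Pi$ modulo the boundary twist is a quotient of $H_1(S_g;\mathbb F_2)$.

In both cases, (Q2) shows that $\overline{\mathcal M}/R$ is a quotient of the simple group $\operatorname{Sp}(2g,2)$. It is nontrivial because $\overline{\mathcal M}$ is not a 2-group. ∎

## 7. Proof of Theorem A

First take $n=1$ and $G=\mathcal T$. Let $X=\mathcal T/H$, with $1<|X|\le\lambda^h$. For large $h$, Theorem B and Lemma 5.2, with a slightly larger base, apply to every subsurface of $N$ homeomorphic to $S_g$.

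### Step 1. The labelling

For $k=1,\dots,4$, let $D_k$ be the torus spanned by $\alpha_{5k+1}$ and $\alpha_{5k+2}$. Each curve of $\mathcal C$ meets at most one $D_k$.

An *envelope* of $a,c\in\mathcal C$ (possibly equal) is a subsurface homeomorphic to $S_g$ that contains $a$, $c$, and every $D_k$ disjoint from both. Envelopes exist. The complement of these curves and tori is connected and nonorientable, so $a$ and $c$ lie in one or two further disjoint tori. Extend to $g$ disjoint tori and join them by bands.

Let $a\in\mathcal C$, or let $a$ be a curve in some $D_k$. Define $\iota_x(a)=0$ if $t_ax\in\operatorname{Mod}(D_l)x$, where $D_l$ is disjoint from $a$, and $\iota_x(a)=1$ otherwise. By Lemma 5.2(3), this is independent of $l$. It also agrees with the label given by Theorem B in any envelope containing $a$ and $D_l$.

By Lemma 6.2, the values on $\mathcal C$ define a labelling $\iota_x$ of $N$. Formula (1), applied in an envelope, gives
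$$\iota_{t_cx}(a)=\iota_x(a)+(a\cdot c)\,\iota_x(c)\qquad(a,c\in\mathcal C).$$
Labellings of $N$ transform by the same rule. So $x\mapsto\iota_x$ is equivariant, by Lemma 6.1.

If $\iota_x=0$, then every point has the zero labelling. A labelling of $S_g$ is determined by its values on $\alpha_0,\dots,\alpha_{2g}$. So $\operatorname{Mod}(S_g)$ would act trivially, as would its normal closure $\mathcal T$. Hence $\iota_x\ne0$.

### Step 2. The orbits of $\Lambda$ have size at most $K$

Choose $a\in\mathcal C$ inadmissible for $x$, and an admissible curve $d$ in some $D_k$ disjoint from $a$. Put
$$O(x)=\langle t_a^2,t_d^2\rangle x.$$
By Lemma 5.2(1) and (2), applied in envelopes, this set does not depend on the choices. It lies in an orbit of the level 2 group of an envelope, so $|O(x)|\le K$ by the proof of Theorem B.

Let $c\in\mathcal C$. Choose $a=c$ if $c$ is inadmissible, and choose $D_k$ disjoint from $a$ and $c$. The same $a,d$ then serve for $t_cx$. Either $t_c=t_a$, or $t_c\equiv t_d^{\pm1}$ in an envelope of $a,c$. In both cases,
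$$O(t_cx)=t_cO(x),\qquad t_c^2O(x)=O(x).$$
So $O$ is $\mathcal T$-equivariant, and every conjugate of $t_c^2$ preserves every $O(x)$. Thus $\Lambda x\subseteq O(x)$.

### Step 3. The index in the stabiliser is bounded

Put $\iota=\iota_x$ and $P=\operatorname{Stab}_{\mathcal T}(\iota)$. Note that $\Lambda\le P$.

Write $\iota(\alpha_i)=w_i+w_{i+1}$ for $1\le i\le2g$, where $w$ is a binary word. The $a_i$ permute its letters. After translating $x$, we may assume that $w=0^s1^t$ with $s+t=2g+1$.

Let $\Gamma\le P$ be the stabiliser in $\operatorname{Mod}(S_g)$ of $\iota|_{S_g}$. It contains $B_s\times B_t$. By Theorem B, its orbits on $Px$ have size at most $2K$.

Let $Q$ be the kernel of the action of $P$ on $Px$, and let bars denote images in $\overline{\mathcal M}$. By (Q4), $\overline Q$ contains
$$\mathcal A=\operatorname{Alt}(s)\times\operatorname{Alt}(t),$$
where a factor is omitted if its degree is at most $2K+4$.

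The image of $\overline P$ in $\operatorname{Sp}(2g,2)$ contains that of $\Gamma$. It is therefore the whole group, $O^\pm(2g,2)$, or a vector stabiliser. The image of $\overline Q$ is a nonsolvable normal subgroup of it, so has index at most 2.

The quotient $(\overline P\cap R)/(\overline Q\cap R)$ is a section of $R$ centralised by $\overline Q$, and hence by $\mathcal A$. The $\mathbb F_2$-permutation modules of a symmetric group on points and on 2-subsets have absolutely bounded composition length [Ja, Theorem 24.15]. The same then holds for the alternating group.

Under $\mathcal A$, the permutation modules of Lemma 6.3 are sums of boundedly many such modules, trivial modules, and $\mathbb F_2^s\otimes\mathbb F_2^t$. So $R$ has bounded composition length as a group with operators $\mathcal A$. A section centralised by $\mathcal A$ therefore has bounded order.

Thus $[P:Q\Lambda]\le C_2$ for an absolute constant $C_2$. By Step 2, $[P:\operatorname{Stab}(x)]\le C_2K$.

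### Step 4. Uniqueness

Suppose that $\operatorname{Stab}(x)$ fixes another nonzero labelling $\iota'\ne\iota_x$. This gives a second equivariant map $y\mapsto\iota'_y$.

If $a\in\mathcal C$ and $\iota_y(a)=0$, then $t_ay\in\operatorname{Mod}(D_k)y$ for a torus $D_k$ disjoint from $a$. As in the proof of Lemma 5.2(3), this forces $\iota_y'(a)=0$. So $\iota'$ and $\iota''=\iota_x+\iota'$ have disjoint supports on $\mathcal T\cdot\mathcal C$.

Both are nonzero on $\mathcal C$, hence on a common envelope. But a nonzero labelling of $S_g$ takes the value 1 on a proportion $\frac12+o(1)$ of the mod 2 homology classes. Their sum $\iota_x$ would take the value 1 on a proportion $1-o(1)$, which is impossible.

### Step 5. The remaining cases

Let $G=\mathcal M$. Then $H$ normalises $H\cap\mathcal T$, so it fixes the unique nonzero labelling fixed by $H\cap\mathcal T$. This proves part (1) for $n=1$, with $C=2C_2K$.

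For $n=0$, pull $H$ back along the capping homomorphism. The resulting labelling is fixed by the kernel. If $q(\partial N)\ne0$, then $\alpha_1$ and its band sum $\alpha^*$ with $\partial N$ have different labels. The element $t_{\alpha_1}^{-1}t_{\alpha^*}$ of the kernel would then move the labelling. So the labelling descends to $N_{h,0}$, and part (1) follows.

Finally, the stabiliser of a nonzero labelling has index at most $4^g\le\lambda^h$. By Lemma 6.2 it surjects onto $G/\mathcal T$, so no proper overgroup contains $\mathcal T$. By the uniqueness in part (1), these stabilisers are maximal and pairwise distinct. Their conjugacy classes therefore correspond to the orbits counted in Lemma 6.2. Part (1) shows that, apart from $\mathcal T<\mathcal M$, there are no other maximal subgroups in this range. This proves part (2). ∎
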